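\documentclass[11pt]{article}
\usepackage[top=2cm, bottom=3cm, left=2cm, right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\cR}{\mathcal R}

\title{An energy construction of singular solutions of semilinear elliptic\\ equations with exponential nonlinearities in 2-dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a large class of exponential nonlinearities, Fujishima, Ioku, Ruf and Terraneo constructed a singular solution of $-\Delta u=f(u)$ in two dimensions and estimated its distance from an explicit profile. We give a short proof of their theorem. After a logarithmic change of unknown, the deviation from the profile obeys the equation of a damped oscillator, and the estimate is read off at a maximum point of its energy. No linearization, oscillatory integral or fixed point argument is needed. The proof does not use the rate hypothesis of the original theorem, which can therefore be deleted.
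\end{abstract}

\noindent
{\small
{\bf Keywords}: Semilinear elliptic equations, singular solutions, exponential nonlinearities, Lyapunov function
\vspace{5pt}\newline
{\bf 2020 MSC}: Primary: 35J61; Secondary: 35B40, 35A24
}

\section{Introduction}

This paper deals with radial solutions of
\begin{equation}\label{eq:main}
-\Delta u=f(u)
\end{equation}
having an isolated singularity at the origin of $\mathbb R^N$. By a singular solution we mean a nonnegative classical solution in some punctured ball $B_{r_0}\setminus\{0\}$ which tends to $\infty$ as $x\to0$.

For $N\ge3$ and $f(u)=u^p$ the picture is classical. Below the exponent $\frac N{N-2}$ the singularity is that of the fundamental solution (Lions~\cite{L}). Between $\frac N{N-2}$ and $\frac{N+2}{N-2}$ there are infinitely many singular solutions (Ni--Sacks~\cite{NS}), and above $\frac{N+2}{N-2}$ there is only one radial one (Serrin--Zou~\cite{SZ}). Miyamoto~\cite{M} and Miyamoto--Naito~\cite{MN} extended existence and uniqueness to general supercritical $f$. They rely on the function
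\[
F(s):=\int_s^\infty\frac{d\tau}{f(\tau)}
\]
and on the transformation $v\mapsto F^{-1}[G(v)]$ of Fujishima--Ioku~\cite{FI}, which relates $f$ to a model nonlinearity $g$. Here $G$ is defined from $g$ as $F$ is from $f$.

\medskip
For $N=2$, singularities weaker than $-\log|x|$ appear when $f$ grows faster than $e^u$; see \cite{DGP,GGP}. Explicit examples are found in \cite{FR,GGP}, and Ibrahim--Kikuchi--Nakanishi--Wei~\cite{IKNW} treated $f(u)=u(e^{u^2}-1)$. Fujishima--Ioku--Ruf--Terraneo~\cite{FIRT} then classified exponential nonlinearities by an exponent $B\ge1$ and constructed a singular solution close to $\tilde u=F^{-1}[G(v)]$, where $v$ is an explicit solution for a model with the same exponent. They linearize at $\tilde u$, invert the linear part with an oscillating kernel, and apply the contraction principle. To control the quadratic term they assume that $f$ approaches its model at a certain rate, condition $(f3)$ below, and they leave open whether this is necessary.

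Two other constructions are known. Kumagai~\cite{K} obtains a singular solution as a limit of regular ones when $f$ is supercritical in the Trudinger--Moser sense, without determining its profile. Kikuchi--Kumagai~\cite{KK} dispense with $(f3)$ by applying the contraction principle around a more accurate approximate solution. They obtain a finer expansion, but require $\log f\in C^5$ with bounds on higher derivatives, so their theorem does not contain that of \cite{FIRT}.

\medskip
Our purpose is to prove the theorem of \cite{FIRT} by a more elementary argument. Put $\rho=\log\frac1{|x|^2}+1$ and $z=\log\frac{F(\tilde u)}{F(u)}$. Then \eqref{eq:main} takes the form
\[
\rho z''+\frac1B(e^z-1)=J(\rho)+\frac2Bz'+\text{lower order terms},
\]
where $J$ measures the difference between $f$ and its model. The term $\frac2Bz'$ acts as friction when $\rho$ decreases. We write down an energy which increases with $\rho$ unless the solution is already as small as the forcing. Evaluating it at a maximum point gives the desired estimate for solutions that start from rest at $\rho=n$, and it only remains to let $n\to\infty$. Since $e^z-1$ is kept whole in the energy, there is no quadratic term to control, and $(f3)$ never enters.

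Several ingredients are borrowed. The models, the profile $\tilde u$ and the variable $\rho$ are those of \cite{FIRT}. A logarithmic unknown of the same kind as $z$ is used for $N\ge3$ in \cite{MN}. Lyapunov functions serve to study given singular solutions in \cite{MN} and, for $N=2$, in the bifurcation analysis of \cite{KK}. Adding a multiple of $zz'$ to an energy to make it strictly monotone is a classical device for damped oscillators. Our contribution is to obtain both existence and the remainder estimate from one such function. No result of the papers above is used in the proofs.

\section{Main results}

We recall the setting of \cite{FIRT}. From now on $N=2$. Let
\[
\frac1{B_1[f]}:=(-\log F)(1-f'F),\qquad
\frac1{B_2[f]}:=f'F\,(\log F)^2\Big(\frac{ff''F}{f'}-1\Big).
\]
The hypotheses are the following.
\begin{itemize}
\item[$(f1)$] For some $s_0>0$, the function $f$ is of class $C^2$ on $(s_0,\infty)$, and $f>0$, $f'>0$, $F<\infty$ there.
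\item[$(f2)$] As $s\to\infty$, we have $f'(s)F(s)\to1$ and $B_2[f](s)\to B$ for some $B\in[1,\infty)$.
\end{itemize}
Write $\ell:=\log\frac1{|x|^2}$ and, if $B>1$, $B':=\frac B{B-1}$. The model nonlinearity and its solution are
\[
g(s):=\frac4{BB'}s^{1-2B'}e^{s^{B'}},\quad v:=\ell^{1/B'}\quad\text{if }B>1;
\qquad
g(s):=4e^{e^s-2s},\quad v:=\log\ell\quad\text{if }B=1.
\]
On radial functions $\Delta=4e^\ell\partial_\ell^2$, from which one checks that $-\Delta v=g(v)$. The substitution $t=\tau^{B'}$, respectively $t=e^\tau$, in $G(s):=\int_s^\infty d\tau/g(\tau)$ gives
\begin{equation}\label{eq:Gv}
G(v(x))=\frac B4(\ell+1)e^{-\ell}.
\end{equation}
For small $x\ne0$ define $\tilde u(x):=F^{-1}[G(v(x))]$ and
\[
R_i(x):=\bigg|\frac1{B_i[f](\tilde u(x))}-\frac1{B_i[g](v(x))}\bigg|\quad(i=1,2),\qquad
\cR(x):=\sup_{0<|y|\le|x|}\big(R_1(y)+R_2(y)\big).
\]

\begin{theorem}\label{thm:1}
Let $f$ satisfy $(f1)$ and $(f2)$. Then $\cR(x)\to0$ as $x\to0$, and \eqref{eq:main} has a radial singular solution $u$ such that
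\begin{equation}\label{eq:est}
u(x)=\tilde u(x)+O\Big(f(\tilde u(x))F(\tilde u(x))\,\cR(x)\Big)\qquad\text{as }x\to0.
\end{equation}
\end{theorem}

This is \cite[Theorem~2.1]{FIRT}, except that the additional hypothesis made there,
\begin{itemize}
\item[$(f3)$] $(-\log|x|)^{1/2}\big(R_1(x)+R_2(x)\big)\to0$ as $x\to0$,
\end{itemize}
is absent. As an illustration we recover \cite[Corollary~2.1]{FIRT}. Its proof and further examples are in Section~\ref{sec:ex}.

\begin{corollary}\label{cor}
If $q>1$ and $r\in\mathbb R$, then $-\Delta u=u^re^{u^q}$ has a singular solution with
\[
u(x)=\Big(\ell-\frac{2q+r-1}q\log\ell+\log\frac{4(q-1)}{q^2}\Big)^{1/q}+O\Big(\frac{\log\ell}{\ell^{2-1/q}}\Big)\qquad\text{as }x\to0.
\]
\end{corollary}

The second result contains \cite[Theorem~2.2]{FIRT}. It needs neither $(f3)$ nor the monotonicity of $f$ on all of $(0,\infty)$.

\begin{theorem}\label{thm:2}
In addition to $(f1)$ and $(f2)$, let $f\in C^1([0,\infty))$ and $f>0$ on $(0,\infty)$. Then, for some $R>0$, the solution of Theorem~\ref{thm:1} extends to a positive classical solution $u_\infty$ of
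\[
-\Delta u=f(u)\quad\text{in }B_R\setminus\{0\},\qquad u=0\quad\text{on }\partial B_R.
\]
Moreover $u_\infty,f(u_\infty)\in L^1(B_R)$, and the equation holds in $B_R$ in the sense of distributions.
\end{theorem}

\begin{remark}
Like the theorems of \cite{FIRT}, these statements assert existence only. We make no claim about uniqueness.
\end{remark}

\section{Construction of a singular solution}

Throughout this section $b:=1/B\in(0,1]$ and $\rho:=\ell+1$. A radial function $u(x)=\phi(\rho)$ solves \eqref{eq:main} if and only if
\begin{equation}\label{eq:phi}
\phi''+\tfrac14e^{1-\rho}f(\phi)=0.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:1}}

We take $w=-\log F(\phi)$ as the unknown. For large $w$ set
\[
U(w):=F^{-1}(e^{-w}),\qquad h(w):=1-f'(U(w))F(U(w)).
\]
By $(f1)$, $U$ increases to $\infty$ and $h$ is of class $C^1$. Differentiating $F(U)=e^{-w}$ and the definition of $h$, we find
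\begin{gather}
U'=f(U)F(U)=e^{-w}f(U),\qquad U''=-hU',\label{eq:U}\\
\frac1{B_1[f](U(w))}=w\,h(w),\qquad \frac1{B_2[f](U(w))}=-w^2h'(w).\label{eq:B}
\end{gather}
Thus $(f2)$ says that $h\to0$ and $-w^2h'\to b$. Integrating $h'$ over $(w,\infty)$ gives
\begin{equation}\label{eq:h}
h(w)=\frac{b+o(1)}w,\qquad h'(w)=-\frac{b+o(1)}{w^2}\qquad\text{as }w\to\infty.
\end{equation}
By \eqref{eq:U}, the function $\phi=U(w(\rho))$ solves \eqref{eq:phi} if and only if
\begin{equation}\label{eq:w}
w''+\tfrac14e^{1-\rho+w}=h(w)\,w'^2.
\end{equation}

The identities \eqref{eq:B} and \eqref{eq:w} also apply to $g$, with a function $h_g$ in place of $h$. By \eqref{eq:Gv}, the solution $v$ corresponds to
\[
w_0(\rho):=-\log G(v)=\rho-1-\log\rho+\log4b,\qquad w_0'=1-\frac1\rho,
\]
and $\tilde u=U(w_0)$. The equation for $v$ therefore reads
\begin{equation}\label{eq:w0}
w_0''+\frac b\rho=h_g(w_0)\,w_0'^2,\qquad\text{that is,}\qquad h_g(w_0(\rho))=\frac{b\rho+1}{(\rho-1)^2}.
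\end{equation}
The last formula and its derivative show that $h_g$ satisfies \eqref{eq:h} as well. With $d:=h-h_g$, we obtain from \eqref{eq:B}
\begin{equation}\label{eq:R}
R_1=w_0|d(w_0)|\to0,\qquad R_2=w_0^2|d'(w_0)|\to0\qquad\text{as }\rho\to\infty.
\end{equation}
In particular $\cR(x)\to0$.

Now put $w=w_0+z$. Subtracting \eqref{eq:w0} from \eqref{eq:w} and multiplying by $\rho$, we arrive at
\begin{equation}\label{eq:z}
\rho z''+b(e^z-1)=J+Q,
\end{equation}
where
\[
J(\rho):=\rho\,w_0'^2\,d(w_0),\qquad
Q(\rho,z,z'):=\rho\big[h(w_0+z)(w_0'+z')^2-h(w_0)w_0'^2\big].
\]
Both functions are of class $C^1$ for large $\rho$ and $|z|<2$. We have $J'=(1-\rho^{-2})d(w_0)+\rho w_0'^3d'(w_0)$ and $w_0/\rho\to1$. Hence \eqref{eq:R} gives, for large $\rho$,
\begin{equation}\label{eq:delta}
\delta(\rho):=\sup_{\tau\ge\rho}\big(|J(\tau)|+\tau|J'(\tau)|\big)\le3\cR(x).
\end{equation}

To a solution $z$ of \eqref{eq:z} we attach its size and its energy,
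\[
M:=\big(z^2+\rho z'^2\big)^{1/2},\qquad
L:=\tfrac12\big(\rho z'^2-zz'\big)+b(e^z-1-z)-Jz.
\]

\begin{lemma}\label{lem:1}
Let $c:=b/5$. There is $\rho_0$ such that every solution of \eqref{eq:z} satisfies
\begin{equation}\label{eq:L}
cM^2-\delta M\le L\le2M^2+\delta M,\qquad \rho L'\ge cM^2-\delta M
\end{equation}
at each point $\rho\ge\rho_0$ where $M\le1$.
\end{lemma}

\begin{proof}
Below, $o(1)$ and $O(\cdot)$ refer to $\rho\to\infty$ and are uniform for $M\le1$. Since $|z|\le M$ and $|z'|\le\rho^{-1/2}M$, we have $zz'=o(1)M^2$. For $|z|\le1$,
\[
\tfrac13z^2\le e^z-1-z\le z^2,\qquad z(e^z-1)\ge\tfrac12z^2.
\]
So $L+Jz$ lies between $(\frac b3+o(1))M^2$ and $(1+o(1))M^2$, which proves the bounds for $L$.

Next we differentiate $L$. The two terms $\pm\frac12z'^2$ cancel, and
\[
L'=\big(\rho z''+b(e^z-1)-J\big)z'-\tfrac12zz''-J'z.
\]
By \eqref{eq:z}, the bracket equals $Q$ and $\rho z''=J+Q-b(e^z-1)$. Therefore
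\begin{equation}\label{eq:id}
\rho L'=\Big(\rho z'-\frac z2\Big)Q+\frac b2z(e^z-1)-\Big(\rho J'+\frac J2\Big)z.
\end{equation}
By \eqref{eq:h} and the mean value theorem,
\[
Q=\rho h(w_0+z)(2w_0'+z')z'+\rho w_0'^2\big[h(w_0+z)-h(w_0)\big]
=(2b+o(1))z'+O(\rho^{-1})z.
\]
The first term on the right of \eqref{eq:id} is thus $2b\rho z'^2+o(1)M^2$. It follows that
\[
\rho L'\ge2b\rho z'^2+\frac b4z^2+o(1)M^2-\delta M\ge\Big(\frac b4+o(1)\Big)M^2-\delta M.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:2}
Let $\rho_0\le\rho<n$, and let $z$ solve \eqref{eq:z} on $[\rho,n]$ with $z(n)=z'(n)=0$. If $M\le1$ on $[\rho,n]$, then $M(\rho)\le c^{-2}\delta(\rho)$.
\end{lemma}

\begin{proof}
Since $\delta$ is nonincreasing, \eqref{eq:L} holds on all of $[\rho,n]$ with the constant $\delta=\delta(\rho)$. Let $\sigma$ be a maximum point of $L$ on $[\rho,n]$. If $\sigma=n$, then $M(\sigma)=0$. If $\sigma<n$, then $L'(\sigma)\le0$. In both cases $M(\sigma)\le\delta/c$, by \eqref{eq:L}. Consequently
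\[
M(\rho)\big(cM(\rho)-\delta\big)\le L(\rho)\le L(\sigma)\le3\delta^2/c^2.
\]
If $M(\rho)>\delta/c^2$, the left side would exceed $4\delta^2/c^2$, because $c\le1/5$.
\end{proof}

We can now construct the solution. Enlarge $\rho_0$ so that $c^{-2}\delta(\rho_0)\le\frac12$. For each integer $n>\rho_0$, solve \eqref{eq:z} to the left of $n$ with the data $z_n(n)=z_n'(n)=0$. The size $M$ of $z_n$ cannot reach $1$ in $[\rho_0,n]$, since at the first such point Lemma~\ref{lem:2} would give $M\le\frac12$. Hence $z_n$ exists on $[\rho_0,n]$ and satisfies $M\le c^{-2}\delta$ there.

In particular $z_n$, $z_n'$ and, by the equation, $z_n''$ are bounded on compact intervals, uniformly in $n$. By the Arzel\`a--Ascoli theorem a subsequence converges in $C^1_{\rm loc}$, and then in $C^2_{\rm loc}$, to a solution $z$ of \eqref{eq:z} on $[\rho_0,\infty)$. By \eqref{eq:delta},
\begin{equation}\label{eq:zest}
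\big(z^2+\rho z'^2\big)^{1/2}\le c^{-2}\delta(\rho)\le75B^2\,\cR(x).
\end{equation}

The function $u(x):=U(w_0(\rho)+z(\rho))$ is positive, solves \eqref{eq:main} for $0<|x|<e^{(1-\rho_0)/2}$, and tends to $\infty$ as $x\to0$. Finally, $|z|\le1$, and $|(\log U')'|=|h|\le1$ for large $w$. The mean value theorem and \eqref{eq:U} then give, for small $x$,
\[
|u-\tilde u|=|U(w_0+z)-U(w_0)|\le e\,U'(w_0)\,|z|=e\,f(\tilde u)F(\tilde u)\,|z|.
\]
Together with \eqref{eq:zest}, this is \eqref{eq:est}. \qed

\subsection{Proof of Theorem~\ref{thm:2}}

Let $w=w_0+z$ and $\phi=U(w)$ be as above, so that $\phi'=U'(w)w'$. We have $w'\to1$ by \eqref{eq:zest}. Also $U'(w)\to0$, because $(\log U')'=-h$ and $h\sim b/w$ is not integrable at infinity. Hence
\begin{equation}\label{eq:slope}
\phi'(\rho)>0\ \text{ for large }\rho,\qquad \phi'(\rho)\to0\ \text{ as }\rho\to\infty.
\end{equation}

Fix $\rho_1$ with $\phi'(\rho_1)>0$ and continue $\phi$ to the left of $\rho_1$ as a solution of \eqref{eq:phi}. As long as $\phi$ is positive it is concave, so
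\[
0<\phi(\rho)\le\phi(\rho_1)-\phi'(\rho_1)(\rho_1-\rho).
\]
This bounds $\phi$, and hence $\phi''$ and $\phi'$, on bounded intervals. So the solution persists until it vanishes, and the same inequality forces it to vanish at some finite $\rho_*$. Then $u_\infty(x):=\phi(\rho)$ solves the Dirichlet problem with $R:=e^{(1-\rho_*)/2}$.

By \eqref{eq:slope}, $|x||\nabla u_\infty|=2\phi'\to0$ and $u_\infty=o(\log\frac1{|x|})$ as $x\to0$. Thus $u_\infty\in L^1(B_R)$, and \eqref{eq:phi} gives
\[
\int_{B_R}f(u_\infty)\,dx=\pi\int_{\rho_*}^\infty e^{1-\rho}f(\phi)\,d\rho=4\pi\phi'(\rho_*)<\infty.
\]
For $\varphi\in C_c^\infty(B_R)$, Green's formula yields
\[
\bigg|\int_{B_R\setminus B_\varepsilon}\big(u_\infty\Delta\varphi+f(u_\infty)\varphi\big)\,dx\bigg|
\le C\varepsilon\max_{|x|=\varepsilon}\big(u_\infty+|\nabla u_\infty|\big)\to0\qquad\text{as }\varepsilon\to0.
\]
So the equation holds in the sense of distributions. \qed

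\section{Examples of singular solutions}\label{sec:ex}

This section is not needed for the two theorems. We give a criterion for $(f2)$ in terms of $a=\log f$. The quantity $1-m'=aa''/a'^2$ appearing in it is the one used in \cite{KK}.

\begin{lemma}\label{lem:ex}
Let $f=e^a$, where $a\in C^3$ and $a'>0$ for large $s$, and $a(s)\to\infty$. Put $m:=a/a'$ and suppose that, for some $b\in(0,1]$,
\[
|1-m'(s)-b|+|m(s)m''(s)|=O\big(\omega(a(s))\big)\qquad\text{as }s\to\infty.
\]
Here $\omega(t)\to0$ as $t\to\infty$, and for large $t$ the function $\omega$ is nonincreasing with $\omega(t)\ge\frac{\log t}t$. Then $(f1)$ and $(f2)$ hold with $B=1/b$, and the solution constructed in Theorem~\ref{thm:1} satisfies
\begin{equation}\label{eq:fprime}
\log f'(u(x))=\ell-\log\ell+\log4b+O\big(\omega(\ell/2)\big)\qquad\text{as }x\to0.
\end{equation}
\end{lemma}

\begin{proof}
Use $t=a(s)$ as the variable and let $\kappa(t):=\frac d{dt}\log a'(s)$. Then $t\kappa=1-m'$ and $t^2\kappa'=-t\kappa-mm''$, so
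\[
t\kappa(t)=b+O(\omega(t)),\qquad t^2\kappa'(t)=-b+O(\omega(t)).
\]
For large $t$ and $\tau\ge0$, the function $E:=\exp\big(-\int_t^{t+\tau}\kappa\big)$ satisfies $0<E\le1$ and $E=1+O(\tau/t)$. A change of variable in the integral defining $F$ gives $f'(s)F(s)=\int_0^\infty e^{-\tau}E\,d\tau$. In particular $F<\infty$, and $(f1)$ holds.

Let $k(t):=1-f'(s)F(s)$. Integrating by parts and then differentiating in $t$, we get
\begin{gather*}
k(t)=\int_0^\infty e^{-\tau}E\,\kappa(t+\tau)\,d\tau,\\
k'(t)=\int_0^\infty e^{-\tau}E\,\Big[\kappa'(t+\tau)+\kappa(t+\tau)\big(\kappa(t)-\kappa(t+\tau)\big)\Big]\,d\tau.
\end{gather*}
We have $\kappa(t+\tau)=\kappa(t)+O(\tau/t^2)$ and $t^2\kappa'(t+\tau)=-b+O(\omega(t)+\tau/t)$. Hence $tk=b+O(\omega(t))$ and $t^2k'=-b+O(\omega(t))$.

The variable $w=-\log F(s)$ satisfies
\[
w=t+\log a'(s)-\log(1-k)=t+O(\log t),\qquad \frac{dt}{dw}=1-k.
\]
Since $h(w)=k(t)$, \eqref{eq:B} shows that $1/B_i[f](s)=b+O(\omega(t))$ for $i=1,2$. This proves $(f2)$.

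For the model, \eqref{eq:w0} gives $1/B_i[g](v)=b+O(\log\ell/\ell)$. As $a(\tilde u)\sim a(u)\sim\ell$, we obtain $\cR(x)=O(\omega(\ell/2))$ and
\[
\log f'(u)=-\log F(u)+\log\big(1-k(a(u))\big)=w_0+z+O(1/\ell).
\]
Now \eqref{eq:fprime} follows from \eqref{eq:zest}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $a(s)=s^q+r\log s$ we have
\[
m=\frac sq\cdot\frac{1+rs^{-q}\log s}{1+\frac rqs^{-q}},
\]
so Lemma~\ref{lem:ex} applies with $b=1-\frac1q$ and $\omega(t)=\frac{\log t}t$. Formula \eqref{eq:fprime} becomes
\[
u^q+\frac{q+r-1}q\log u^q=\ell-\log\ell+\log\frac{4(q-1)}{q^2}+O\Big(\frac{\log\ell}\ell\Big).
\]
Thus $u^q=\ell+O(\log\ell)$, and so $\log u^q=\log\ell+O(\log\ell/\ell)$. Inserting this and taking the $q$-th root gives the claim.
\end{proof}

\begin{example}
Theorem~\ref{thm:1} and formula \eqref{eq:fprime} hold for the following nonlinearities. In each case the hypothesis of Lemma~\ref{lem:ex} is checked by differentiating the listed function $m$ twice.
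\[
\renewcommand{\arraystretch}{1.8}
\begin{array}{l|c|c|c}
f(s)&m(s)&B&\omega(t)\\\hline
e^{s^q+s^r}\quad(q>1,\ 0<r<q)&\frac{s(1+s^{r-q})}{q+rs^{r-q}}&\frac q{q-1}&t^{-1+r/q}\\
e^{s^q(\log s)^r}\quad(q>1,\ r\in\mathbb R)&\frac s{q+r/\log s}&\frac q{q-1}&1/\log t\\
\exp(\exp(s^q))\quad(q\ge1)&s^{1-q}/q&1&1/\log t\\
\exp(\exp(\exp s))&e^{-s}&1&1/\log t
\end{array}
\]
\end{example}

\begin{remark}
The list includes nonlinearities outside the scope of $(f3)$, such as the second one with $r\ne0$ and the last one. For these, singular solutions were already constructed in \cite{KK}, with a finer expansion than \eqref{eq:fprime}.
\end{remark}

\end{document}
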